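\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability threshold of the black soliton]{\bf A short proof of the stability threshold \\ for the black soliton \\ in a regularized NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Pelinovsky and Plum that the black soliton of a regularized defocusing nonlinear Schr\"odinger (NLS) equation is spectrally stable exactly when the regularization parameter does not exceed $(5/8)^{1/4}$. We give a short proof based on the Legendre polynomials and the spectral theorem for a bounded self-adjoint operator. It needs no coercivity estimate, no information on the essential spectrum, and no criterion of Vakhitov--Kolokolov type. The square of the threshold is the constant which normalizes the polynomial $3y^2-1$ in $L^2(-1,1)$.
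\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

A black soliton is a standing wave whose intensity vanishes at one point and tends to a nonzero constant at infinity. For the cubic defocusing NLS equation, it is known to be linearly \cite{DG}, orbitally \cite{BGSS}, and asymptotically \cite{GS} stable. Pelinovsky and Plum \cite{PP} discovered that stability can be lost when the dispersion relation is made bounded. In normalized variables, their model reads
\begin{equation}
\label{nls}
i (1 - \epsilon^2 \partial_{\xi}^2) u_t + u_{\xi \xi} + 2 (1- |u|^2) u = 0,
\end{equation}
where $u(t,\xi) : \R \times \R \to \CC$ and $\epsilon > 0$. The black soliton $\varphi(\xi) := \tanh(\xi)$ solves (\ref{nls}) for every $\epsilon$. Its derivatives satisfy
\begin{equation}
\label{phi}
\varphi' = 1 - \varphi^2, \qquad \varphi'' = -2 \varphi \varphi', \qquad \varphi''' = 2 (3 \varphi^2 - 1) \varphi'.
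\end{equation}

Linearizing (\ref{nls}) with $u = \varphi + U + iV$ and looking for modes proportional to $e^{\lambda t}$, one arrives at
\begin{equation}
\label{lin-stab}
L_- V = \lambda (1 - \epsilon^2 \partial_{\xi}^2) U, \qquad -L_+ U = \lambda (1 - \epsilon^2 \partial_{\xi}^2) V,
\end{equation}
where
$$
L_+ = -\partial_{\xi}^2 + 6 \varphi^2 - 2, \qquad L_- = -\partial_{\xi}^2 + 2 \varphi^2 - 2.
$$
We write $(f,g) := \int_{\R} \bar{f} g \, d\xi$ and $\| \cdot \|$ for the inner product and norm of $L^2(\R)$. The space $H^1(\R)$ of complex-valued functions with the inner product
\begin{equation}
\label{inner}
(f,g)_{\epsilon} := (f,g) + \epsilon^2 (f',g')
\end{equation}
is denoted by $H^1_{\epsilon}$. The operators $S_{\pm} := (1 - \epsilon^2 \partial_{\xi}^2)^{-1} L_{\pm}$ represent the quadratic forms of $L_{\pm}$ in this inner product, so they are bounded and self-adjoint in $H^1_{\epsilon}$. Thus (\ref{lin-stab}) is the eigenvalue problem for the bounded operator
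$$
\mathcal{L} := \begin{bmatrix} 0 & S_- \\ -S_+ & 0 \end{bmatrix} \quad \mbox{in} \;\; H^1_{\epsilon} \times H^1_{\epsilon}.
$$

\begin{remark}
As in \cite{PP}, spectral instability of the black soliton means that (\ref{lin-stab}) has an isolated eigenvalue in the open right half-plane, with an eigenfunction in $H^1(\R) \times H^1(\R)$. Spectral stability means that there is none.
\end{remark}

Our purpose is to give a simple proof of the following theorem. Its last assertion is the main result of \cite{PP} (Theorem 2 there).

\begin{theorem}
\label{thm-main}
Set $\epsilon_0 := (5/8)^{1/4}$.
\begin{itemize}
\item[(i)] If $0 < \epsilon \leq \epsilon_0$, then $\sigma(\mathcal{L}) \subset i\R$.
\item[(ii)] If $\epsilon > \epsilon_0$, then $\sigma(\mathcal{L}) \setminus i\R = \{ \lambda_0, -\lambda_0 \}$ for some $\lambda_0 > 0$, and both points are eigenvalues.
\end{itemize}
In particular, the black soliton is spectrally stable if and only if $\epsilon \leq \epsilon_0$.
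\end{theorem}

The only earlier proof known to us is the one in \cite{PP}. It establishes coercivity of $L_+$ conjugated by $(1 - \epsilon^2 \partial_{\xi}^2)^{-1/2}$, inverts this operator on a hyperplane, and describes the unstable eigenvalue by a constrained Rayleigh quotient. The sign of the infimum is then decided by the Vakhitov--Kolokolov criterion of Di Menza and Gallo \cite{DG}. That criterion involves a limit of the resolvent of $L_-$ at the edge of its essential spectrum, which is evaluated in \cite{PP} by solving an inhomogeneous differential equation.

We keep the idea of \cite{DG,PP} that stability depends on the sign of the form of $L_-$ under one linear constraint, but we use none of the steps just listed. In the basis of Legendre polynomials of $\varphi$, the form is diagonal and \emph{the constraint involves only two coefficients}. The threshold is found by comparing these two coefficients. The same expansion shows that the form has only one negative direction. This gives the existence and the isolation of the unstable eigenvalue without a compactness argument.

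\begin{remark}
The individual tools are known. The weight ${\rm sech}^2(\xi)$ was used for the black soliton in \cite{GS}. The eigenvalues $n(n+1)-2$ of $L_-$ with respect to this weight are classical, and they were applied to a different NLS model in \cite[Section 4.1]{PP-idd}. The reduction to a self-adjoint operator by a first-order factorization follows the treatment of bright solitons in \cite[Section 3]{CGNT}. Projected trial functions and the count of negative eigenvalues from positivity on a hyperplane can be found in \cite[Section 2]{CGNT}. Our contribution is the two-term formula (\ref{constraint}) for the constraint and the short proof it permits. No result of these papers is assumed below.
\end{remark}

Section \ref{sec-2} contains the complete proof of Theorem \ref{thm-main}. Section \ref{sec-3} applies the same argument to a two-parameter model suggested in \cite{PP}.

\section{Stable and unstable spectrum of the black soliton}
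\label{sec-2}

We begin with $L_+$. Define the bounded operator
$$
A : H^1_{\epsilon} \to L^2(\R), \qquad A U := U' + 2 \varphi U,
$$
and let $A^* : L^2(\R) \to H^1_{\epsilon}$ be its Hilbert space adjoint, so that $(A^* f, U)_{\epsilon} = (f, AU)$. Then
$$
T := A S_- A^*
$$
is bounded and self-adjoint in $L^2(\R)$. The first lemma replaces $\mathcal{L}$ by $T$.

\begin{lemma}
\label{lem-plus}
A number $\lambda \in \CC \setminus \{0\}$ belongs to $\sigma(\mathcal{L})$ if and only if $-\lambda^2 \in \sigma(T)$.
\end{lemma}

\begin{proof}
Integration by parts and (\ref{phi}) give
$$
\| A U \|^2 = \int_{\R} \left[ |U'|^2 + (4 \varphi^2 - 2 \varphi') |U|^2 \right] d\xi = (U, S_+ U)_{\epsilon}, \qquad U \in H^1_{\epsilon},
$$
that is,
\begin{equation}
\label{factor}
S_+ = A^* A.
\end{equation}
The equation $(\lambda - \mathcal{L})(U,V) = (F,G)$ is therefore equivalent to
$$
(\lambda^2 + S_- A^* A) U = \lambda F + S_- G, \qquad V = \lambda^{-1} (G - S_+ U).
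$$
Hence $\lambda - \mathcal{L}$ is invertible exactly when $\lambda^2 + BA$ is, where $B := S_- A^*$. This in turn holds exactly when $\lambda^2 + AB = \lambda^2 + T$ is invertible, by the standard identity
$$
(\lambda^2 + BA)^{-1} = \lambda^{-2} \left[ I - B (\lambda^2 + AB)^{-1} A \right]
$$
and its counterpart with $A$ and $B$ interchanged.
\end{proof}

We turn to the quadratic form of $L_-$,
$$
Q(V) := \int_{\R} \left[ |V'|^2 - 2 \varphi' |V|^2 \right] d\xi.
$$
Recall \cite{Szego} that the normalized Legendre polynomials $\{ p_n \}_{n \geq 0}$ are an orthonormal basis of $L^2(-1,1)$ and satisfy $-[(1-y^2) p_n']' = n(n+1) p_n$. We need two of them explicitly:
\begin{equation}
\label{p0p2}
p_0(y) = \frac{1}{\sqrt{2}}, \qquad p_2(y) = \sqrt{\frac{5}{8}} \, (3y^2 - 1) = \epsilon_0^2 \, (3y^2-1).
\end{equation}

\begin{lemma}
\label{lem-minus}
The form $Q$ has the following properties.
\begin{itemize}
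\item[(a)] $Q \geq 0$ on $\{ V \in H^1(\R) : (\varphi',V) = 0 \}$.
\item[(b)] $Q \geq 0$ on $\{ V \in H^1(\R) : (\varphi',V)_{\epsilon} = 0 \}$ if and only if $\epsilon \leq \epsilon_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the substitution $y = \varphi(\xi)$, the functions $e_n := p_n(\varphi)$ are an orthonormal basis of $L^2(\R,\varphi' d\xi)$ and satisfy $-e_n'' = n(n+1) \varphi' e_n$. Let $V$ be any bounded function with $V' \in L^2(\R)$; this includes every $V \in H^1(\R)$. Put
$$
c_n := \int_{\R} \varphi' e_n V \, d\xi.
$$
Since $e_n'$ decays exponentially, integration by parts gives $(e_n',V') = n(n+1) c_n$. Taking $V = e_m$ shows that the functions $e_n'$ are orthogonal in $L^2(\R)$, with $\| e_n' \|^2 = n(n+1)$. Bessel's inequality for $V'$ and Parseval's identity for $V$ now yield
\begin{equation}
\label{bessel}
Q(V) \geq \sum_{n=0}^{\infty} \left[ n(n+1) - 2 \right] |c_n|^2 \geq 4 |c_2|^2 - 2 |c_0|^2,
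\end{equation}
with equality throughout if $V \in {\rm span}\{e_0,e_2\} = {\rm span}\{1,\varphi'\}$. Since $(\varphi',V) = \sqrt{2} \, c_0$, this proves (a).

Next, (\ref{phi}) and (\ref{p0p2}) give
\begin{equation}
\label{constraint}
(\varphi',V)_{\epsilon} = \int_{\R} \varphi' \left[ 1 - 2 \epsilon^2 (3 \varphi^2 - 1) \right] V \, d\xi = \sqrt{2} \, c_0 - \frac{2 \epsilon^2}{\epsilon_0^2} \, c_2.
\end{equation}
Eliminating $c_0$ from (\ref{bessel}), we obtain
\begin{equation}
\label{key}
Q(V) \geq 4 \left( 1 - \frac{\epsilon^4}{\epsilon_0^4} \right) |c_2|^2 \qquad \mbox{if} \;\; (\varphi',V)_{\epsilon} = 0,
\end{equation}
again with equality if $V \in {\rm span}\{1,\varphi'\}$. This proves (b) for $\epsilon \leq \epsilon_0$.

Suppose that $\epsilon > \epsilon_0$. For $\eta \geq 0$, define
$$
V_{\eta} := e^{-\eta |\xi|} - a_{\eta} \varphi', \qquad a_{\eta} := \frac{(\varphi', e^{-\eta |\xi|})_{\epsilon}}{(\varphi',\varphi')_{\epsilon}},
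$$
so that $(\varphi',V_{\eta})_{\epsilon} = 0$. The function $V_0 = 1 - a_0 \varphi'$ gives equality in (\ref{key}). Its coefficient $c_2$ is nonzero, since otherwise (\ref{constraint}) would give $c_0 = 0$ and hence $V_0 = 0$. Therefore $Q(V_0) < 0$. As $\eta \to 0^+$, the function $e^{-\eta |\xi|}$ tends to $1$ pointwise and boundedly, while its derivative has $L^2$ norm $\sqrt{\eta}$. By dominated convergence, $a_{\eta} \to a_0$ and $Q(V_{\eta}) \to Q(V_0)$. Thus $Q(V_{\eta}) < 0$ for small $\eta > 0$, and these $V_{\eta}$ belong to $H^1(\R)$.
\end{proof}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm-main}]
By the definition of $T$,
\begin{equation}
\label{form-T}
(f,Tf) = Q(A^* f), \qquad f \in L^2(\R).
\end{equation}
By (\ref{phi}), the solutions of the first-order equation $AU = 0$ are the multiples of $\varphi'$. Hence the range of $A^*$ is a dense subspace of
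$$
(\ker A)^{\perp} = \{ V \in H^1_{\epsilon} : (\varphi',V)_{\epsilon} = 0 \}.
$$
Since $Q$ is continuous in $H^1_{\epsilon}$, Lemma \ref{lem-minus}(b) shows that $T \geq 0$ if and only if $\epsilon \leq \epsilon_0$. Assertion (i) follows from Lemma \ref{lem-plus}, because $-\lambda^2 \in [0,\infty)$ is equivalent to $\lambda \in i\R$.

Let $\epsilon > \epsilon_0$. Then the spectral subspace $N$ of $T$ for the interval $(-\infty,0)$ is nontrivial, and $(f,Tf) < 0$ for all $f \in N \setminus \{0\}$. By (\ref{form-T}) and Lemma \ref{lem-minus}(a), the linear functional $f \mapsto (\varphi', A^* f)$ is injective on $N$. Hence $N$ is spanned by one function $f_0$. Since $N$ is invariant under $T$ and $T \geq 0$ on $N^{\perp}$, there is $\lambda_0 > 0$ such that
$$
T f_0 = -\lambda_0^2 f_0, \qquad \sigma(T) \setminus [0,\infty) = \{ -\lambda_0^2 \}.
$$
Lemma \ref{lem-plus} gives $\sigma(\mathcal{L}) \setminus i\R = \{ \lambda_0, -\lambda_0 \}$, so both points are isolated in $\sigma(\mathcal{L})$. For $\lambda = \pm \lambda_0$, put
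$$
V := A^* f_0, \qquad U := \lambda^{-1} S_- V.
$$
These functions belong to $H^1(\R)$, and $V \neq 0$ because $Q(V) < 0$. We have $S_- V = \lambda U$ by definition and $-S_+ U = -\lambda^{-1} A^* T f_0 = \lambda V$ by (\ref{factor}). Thus $(U,V)$ is an eigenfunction, which proves (ii).
\end{proof}

\section{Discussion}
\label{sec-3}

The proof explains the instability as a competition between two modes. The constant $e_0$ lowers the linearized energy and $e_2$ raises it. The constraint (\ref{constraint}) makes the ratio $c_0/c_2$ proportional to $\epsilon^2$, and the constant mode prevails once $\epsilon > \epsilon_0$.

The regularization enters only through the inner product, so the argument also covers the model
\begin{equation}
\label{combined}
i (1 - \epsilon^2 \partial_{\xi}^2 - \delta^2 |u|^2) u_t + u_{\xi \xi} + 2 (1 - |u|^2) u = 0, \qquad \epsilon > 0, \;\; \delta \in [0,1),
\end{equation}
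proposed for further study in \cite[Section 5]{PP}. In its linearization at $\varphi$, the inner product (\ref{inner}) is replaced by the equivalent inner product $(f,g)_{\epsilon} - \delta^2 (\varphi f, \varphi g)$. The only computation that changes is (\ref{constraint}), whose right-hand side becomes
$$
\left( 1 - \frac{\delta^2}{3} \right) \left[ \sqrt{2} \, c_0 - \frac{2 \tilde{\epsilon}^2}{\epsilon_0^2} \, c_2 \right], \qquad \tilde{\epsilon}^2 := \frac{6 \epsilon^2 + \delta^2}{6 - 2 \delta^2}.
$$
Consequently, the black soliton of (\ref{combined}) is spectrally stable if and only if $\tilde{\epsilon}^2 \leq \sqrt{5/8}$.

Lemma \ref{lem-minus} relies on the explicit profile $\tanh(\xi)$, so it does not replace the criterion of \cite{DG} for general nonlinearities. The orbital stability problem for (\ref{nls}) raised in \cite{PP} is not addressed here.

\end{document}
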